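\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed,cite,hyperref}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\td}{\mathrm{d}}
\newcommand{\sd}{\slashed{\delta}}
\newcommand{\mb}{\bar m}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{Integrability of near horizon charges with topological terms}
\author{Claude}
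\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the surface charges of first order gravity with Holst, Pontryagin and Gauss-Bonnet terms on a generic null surface. They have a closed form in the Weyl scalars, and the field dependent 2-cocycles found in earlier work turn out to be coboundaries. We then determine when a field dependent redefinition of the symmetry parameters, a change of slicing, makes the charges integrable. We construct integrable slicings for non-expanding and for algebraically special horizons. For expanding shear-free horizons we prove that none exists, local or not, once the Pontryagin or Gauss-Bonnet coupling is non-zero. If the conformal class of the horizon metric may vary, the Holst term alone has the same effect. The conjecture that charges can be made integrable in the absence of news thus fails for the symplectic structure defined by these terms.
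\end{abstract}

\section{Introduction}

\paragraph{Motivation.} When a null surface is treated as a boundary, some gauge transformations of gravity become symmetries and acquire surface charges \cite{Donnay,Adami}. The covariant phase space method gives each charge as a one-form on the solution space, and this one-form need not be exact. The cause may be radiation crossing the boundary. It may also be a poor choice of the symmetry parameters that are held fixed, which a change of slicing can repair.

It was conjectured in \cite{Horizons,Adami23} that an integrable slicing always exists when there is no radiation. This has been confirmed in two and three dimensions \cite{Adami23,RZ,TMG}, and for Einstein gravity in any dimension \cite{Adami}, where the news is the shear of the horizon generator. The existence of a slicing is a Frobenius problem \cite{BC,RZ}. This point of view was recently developed in \cite{Golshani} and applied to topologically massive gravity in \cite{TMG2}, where the obstruction is again tied to a propagating mode.

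The Holst, Pontryagin and Gauss-Bonnet terms add no propagating mode in four dimensions, but they do change the charges \cite{Aros,GGP1,GGP2}. Liu and Mao \cite{LM} computed their contributions on a shear-free horizon with a fixed conformal class. They found field dependent 2-cocycles, and they left open the problem of finding a slicing that produces a true central extension. They also asked why the Gauss-Bonnet charge contains the transverse expansion. Mao and Zhao \cite{MZ} freed the phase of the horizon dyad and obtained a Holst charge with a further field dependent cocycle. For transformations that preserve a cut of the boundary, charges of this Chern-Simons type are integrable, see for example \cite{Dupuis}. The difficulty lies in the supertranslations, which move the cut.

\paragraph{Main result and plan of the paper.} We solve the slicing problem for all values of the couplings. Section \ref{solution} describes the solution space for three boundary conditions: those of \cite{LM} (I), those of \cite{MZ} (II), and an arbitrary horizon metric and dyad (III). Section \ref{symmetry} gives the symmetries. In Section \ref{charge} we combine the Palatini and Holst couplings into a complex number $a$, with $\re a\neq0$, and the Gauss-Bonnet and Pontryagin couplings into a complex number $b$. We obtain the charges on a generic null surface, with shear and with arbitrary superrotations, and show that the cocycles of \cite{LM,MZ} can be removed without any change of slicing.

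The main result, proved in Section \ref{slicing}, is Table \ref{main}. A ``yes'' is an explicit slicing. A ``no'' means that no open subset of that solution space admits one.

\begin{table}[ht]
\caption{Existence of an integrable slicing for $b\neq0$. The slicings in the second row are defined where $\re(2a-b\Psi_2)$ has no zeros.}\label{main}
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Shear-free horizons & I & II & III\\
\hline
non-expanding & yes & yes & yes\\
expanding, with $\Psi_3=0$ & yes & yes & if and only if $a,b$ are real\\
all expanding & no & no & no\\
\hline
\end{tabular}
\end{center}
\end{table}

For $b=0$ the last row becomes ``yes, yes, if and only if $a$ is real''. Under III, the Palatini action is therefore the only member of the four parameter family for which the conjecture holds. Under I we prove two refinements. With a Gauss-Bonnet term, the condition $\Psi_3=0$ is necessary in every expanding sector whose mass aspect is free. For small couplings, the obstruction appears at first order in the Pontryagin coupling and at second order in the Gauss-Bonnet coupling. Section \ref{conclusion} discusses the scope of these results. Three appendices contain the longer computations.

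\section{Near horizon solution space}
\label{solution}

We use the Newman-Penrose (NP) formalism \cite{NP} in vacuum, with the conventions of \cite{LM}, so that $l\cdot n=1$ and $m\cdot\mb=-1$. A tetrad vector and its dual one-form are denoted by the same letter. The spin coefficients make up three one-forms,
\be
A=\epsilon n+\gamma l-\alpha m-\beta\mb,\qquad
B=\pi n+\nu l-\lambda m-\mu\mb,\qquad
C=\kappa n+\tau l-\rho m-\sigma\mb .
\ee
These are the components $(\cA_0,\cA_+,\cA_-)$ of the self-dual connection $\cA$. For elements of $\mathfrak{sl}(2,\mathbb C)$ we write
\be
X=\begin{pmatrix}X_0&X_+\\-X_-&-X_0\end{pmatrix},\qquad
\la X,X'\ra=X_0X'_0-\tfrac12(X_+X'_-+X_-X'_+).
\ee
Let $U=\mb\wedge n$, $V=l\wedge m$ and $W=m\wedge\mb-l\wedge n$. The NP equations for the curvature $F=\td\cA+\cA\wedge\cA$ read
\be\label{F}
\begin{aligned}
F_0&=\td A+C\wedge B=\Psi_1U+\Psi_2W+\Psi_3V,\\
F_+&=\td B+2A\wedge B=\Psi_2U+\Psi_3W+\Psi_4V,\\
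F_-&=\td C-2A\wedge C=\Psi_0U+\Psi_1W+\Psi_2V.
\end{aligned}
\ee

The horizon $\cN$ is the null surface $r=0$, generated by the vector $n=\p_u$. We fix a cut $S$ of constant $u$, which is a closed oriented surface of any genus. From now on all fields are horizon values, and we omit the subscript $0$ used in \cite{LM}. The gauge conditions on the one-forms pulled back to $\cN$ are
\be\label{gauge}
n=0,\qquad l=\td u,\qquad m(\p_u)=0 .
\ee
They imply that $\nu=0$, that $\mu$ and $\rho$ are real, and that $\tau=\bar\alpha+\beta$. On $S$ we introduce the area form $\Omega$ and the rotation one-form $\varpi$,
\be
\Omega=i\,m\wedge\mb=iW=e^{2\phi}\Omega_0,\qquad \varpi=A+\bar A=-\bar\tau m-\tau\mb ,
\ee
where $\Omega_0=i\,m_0\wedge\mb_0$ is built from a fixed $u$-independent dyad $m_0$. The three boundary conditions are as follows.
\begin{itemize}
\item[I.] $m=e^{\phi}m_0$. This is the choice of \cite{LM}, where $m=-\td z/P$.
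\item[II.] $m$ is a complex multiple of $m_0$, as in \cite{MZ}.
\item[III.] $m$ is arbitrary, so that the horizon metric is as general as in \cite{Adami}.
\end{itemize}
The expansion $\mu$ and the shear $\lambda$ of the generator obey
\be\label{evolution}
\cL_n m=(\mu+\gamma-\bar\gamma)m+\bar\lambda\mb,\qquad
\p_u\mu=-\mu^2-\lambda\bar\lambda-(\gamma+\bar\gamma)\mu .
\ee
Hence $\lambda=0$ under I and II, and $\gamma$ is real under I.

As in \cite{LM,Adami}, a solution is a series in $r$. It is shown in those papers that the remaining equations evolve $\varpi$, $\rho$ and $\sigma$ along the generators and determine the higher orders in $r$, without constraining the data on a cut. In particular, for a shear-free horizon, $\mu$, $\varpi$, $\rho$, $\sigma$ and any $m$ allowed by the boundary conditions can be prescribed freely on $S$. Open sets of solutions refer to the $C^\infty$ topology on the data. The pullback of $F_0$ to $S$ gives
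\be\label{gauss}
\Psi_2=\rho\mu-\sigma\lambda-\frac K2+\frac i2\,\frac{\td\varpi}{\Omega},
\ee
where $K$ is the Gaussian curvature.

A shear-free horizon has $\lambda=0$ on $\cN$, and therefore $\Psi_4=0$. If also $\mu=0$, it is non-expanding, and then $B=0$ and $\Psi_3=0$. We call it \emph{expanding} if $\mu$ has no zeros on $S$. In that case we define
\be\label{pj}
p=\ln|\mu|+\phi,\qquad j=\varpi+\td\ln|\mu|=J+\bar J,
\ee
where $J$ is the part of $j$ along $m$. On $S$ we have $B=-\mu\mb$ and $F_+=j\wedge B$, so that
\be\label{J}
J=-\frac{\Psi_3}{\mu}\,m,\qquad \im\Psi_2\,\Omega=\tfrac12\td j .
\ee
By \eqref{gauss}, we may trade $\rho$ for the mass aspect $\re\Psi_2$. The free data of an expanding shear-free horizon are then
\be\label{data}
m,\quad p,\quad j,\quad \re\Psi_2,\quad \sigma .
\ee
The Bianchi identity $\p_u\Psi_3=-(2\gamma+4\mu)\Psi_3$ preserves the condition $\Psi_3=0$. Expanding horizons that satisfy it will be called \emph{algebraically special}. They have $j=0$ and real $\Psi_2$. The outgoing null surfaces of the Robinson-Trautman metrics \cite{RT} are examples.

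\section{Near horizon symmetries}
\label{symmetry}

A gauge transformation $\eta=(\xi,\omega)$ consists of a vector field and an $\mathfrak{sl}(2,\mathbb C)$ parameter. It acts on the connection by
\be\label{deltaA}
\delta_\eta\cA=\cL_\xi\cA+D\omega=i_\xi F+D\Lambda,\qquad \Lambda=\omega+i_\xi\cA .
\ee
Its action on the tetrad is given in Appendix \ref{relation}. The conditions \eqref{gauge} are preserved if, on $\cN$,
\be
\xi=f\p_u+Y,\qquad \omega_0=-\tfrac12\p_uf+i\chi,\qquad \omega_+=0,\qquad \omega_-=-\eth f .
\ee
Here $f$ and $\chi$ are real functions on $\cN$, $\eth f=\td f(m)$, and $Y$ is a $u$-independent vector field on $S$. The extension away from $\cN$ does not enter the charges. All parameters are taken to be smooth.\footnote{The dyad is defined patchwise with fixed transition functions, and $\chi$ changes between patches so that $\Lambda_0$ is a global function.}

Under III the superrotation $Y$ is arbitrary. Under I and II it is a conformal Killing vector. Under I, in addition, $\chi$ is a field independent function determined by $Y$. In every case a symmetry is the sum of a superrotation, with a fixed choice of $\chi$, and a transformation with $Y=0$. For the latter we use the combinations
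\be\label{wg}
w=-2\Lambda_0=\p_uf-2f\gamma-2i\chi,\qquad g=f\mu .
\ee
On a given cut $w$ and $f$ are independent functions. The function $w$ is real under I and complex under II and III.

On an expanding shear-free horizon, a transformation with $Y=0$ acts by $\delta_\eta m=(g-i\im w)m$, $\delta_\eta\mu=(\re w-g)\mu$ and $\delta_\eta\Psi_3=(w-4g)\Psi_3$. This follows from \eqref{evolution} and the Bianchi identity. In terms of \eqref{pj},
\be\label{laws}
\delta_\eta\phi=g,\qquad \delta_\eta p=\re w,\qquad \delta_\eta j=-2g\,j .
\ee

\section{Near horizon charges}
\label{charge}

\subsection{Generic null surface}

Let $\Sigma$ be the Pleba\'nski two-form \cite{Plebanski}, with components $(\Sigma_0,\Sigma_+,\Sigma_-)=(W,-2U,-2V)$. The Lagrangian is
\be\label{L}
L=\frac1{4\pi G}\im\Big[a\la\Sigma\wedge F\ra+\frac b2\la F\wedge F\ra\Big],\qquad a=a_1+ia_2,\quad b=b_1+ib_2 .
\ee
Up to normalization, $a_1$, $a_2$, $b_1$ and $b_2$ multiply the Palatini, Holst, Gauss-Bonnet and Pontryagin terms. We always assume $a_1\neq0$. As in \cite{GGP1,GGP2,LM}, we use the symplectic potential obtained by varying $L$. It is $\frac1{4\pi G}\im\la\Pi\wedge\delta\cA\ra$, where $\Pi=a\Sigma+bF$. The resulting charge is
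\be\label{k}
\sd\cH_\eta=\frac1{4\pi G}\im\int_S\Big[\la\Lambda,\delta\Pi\ra-\la i_\xi\Pi\wedge\delta\cA\ra\Big].
\ee
The derivation in Appendix \ref{relation} never varies the parameters, so \eqref{k} remains valid when they are field dependent. Integration by parts turns the part linear in $b$ into
\be\label{CS}
\frac1{4\pi G}\im\Big[b\int_S\la\delta\cA\wedge\delta_\eta\cA\ra\Big],
\ee
which is the form of the topological charges used in \cite{LM}.

For a superrotation, $\xi$ is tangent to $S$ and $\omega$ is field independent. Then \eqref{k} is the variation of the Noether charge
\be\label{H}
\cH_\eta=\frac1{4\pi G}\im\int_S\la\Lambda,\Pi\ra
=-\frac1{4\pi G}\re\int_S\Big[\Lambda_0(a+b\Psi_2)-\frac b2(\Lambda_-\Psi_3+\Lambda_+\Psi_1)\Big]\Omega ,
\ee
which we denote in this case by $\cH_Y$.

For $Y=0$ we have $\Lambda_+=0$ and $\Lambda_-=\tau f-\eth f$. From \eqref{F}, the components of $i_n\Pi$ are $(b\Psi_3,\,b\Psi_4,\,b\Psi_2-2a)\,m$. Define
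\be
\cQ=(a+b\Psi_2)\Omega,\qquad s=\re\cQ .
\ee
Then \eqref{k} becomes
\begin{multline}\label{general}
8\pi G\,\sd\cH_{f,\chi}=\re\int_S w\,\delta\cQ
+\im\int_S\Big\{b(\eth f-\tau f)\,\delta(\Psi_3W)\\
-f\,m\wedge\big[2b\Psi_3\,\delta A-b\Psi_4\,\delta C+(2a-b\Psi_2)\,\delta B\big]\Big\}.
\end{multline}
Equations \eqref{H} and \eqref{general} hold for arbitrary shear and expansion. For $a=1$ and $b=0$ under I, the total charge is
\be
8\pi G\,\sd\cH_\eta=\int_S\Big\{(\p_uf-2f\gamma-f\mu)\,\delta\Omega-2f\Omega\,\delta\mu-\delta[\varpi(Y)\Omega]\Big\},
\ee
in agreement with the Palatini charge of \cite{LM}.

Formula \eqref{general} also explains the transverse expansion found in \cite{LM}. On a shear-free horizon it does not contain $\sigma$, and it contains $\rho$ only through the Gauss relation \eqref{gauss}. Thus $\rho$ is the part of the mass aspect $\re\Psi_2$ that the intrinsic curvature does not supply.

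\subsection{Charge algebra}

We take \eqref{H} as the integrable part for every $\eta$, and $\cF_\eta=\sd\cH_\eta-\delta\cH_\eta$ as the flux. Appendix \ref{algebra} shows that the Barnich-Troessaert bracket \cite{BT} is
\be\label{bracket}
\delta_2\cH_1+\cF_2(\delta_1)=\cH_{12},
\ee
where $\eta_{12}$ is the adjusted bracket of $\eta_1$ and $\eta_2$. There is no 2-cocycle, on any null surface and for any couplings. This is an instance of the general behaviour of Noether charges described in \cite{FOPS}, see also \cite{DP}. For the Gauss-Bonnet term under I, a split without cocycle was already given in \cite{LM}.

Equation \eqref{bracket} is linear in the couplings. Its part linear in $b$ can be written as
\be
\sd\cH^{(b)}_2(\delta_1)=\cH^{(b)}_{12}+\delta_1\cH^{(b)}_2-\delta_2\cH^{(b)}_1 .
\ee
The left-hand side is the cocycle that arises in \cite{LM} when the topological charge is counted as flux, and the right-hand side is a coboundary. Any other split changes the cocycle by a coboundary, so the Holst cocycle of \cite{MZ} is trivial too. To obtain a central extension that does not depend on the split, we need integrable charges.

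\subsection{Expanding shear-free horizon}

We decompose a variation of the dyad as
\be
\delta m=(\delta\phi+i\vartheta)\,m+h\,\mb,\qquad \zeta=\delta p-i\vartheta .
\ee
Under I we have $\vartheta=h=0$, and under II we have $h=0$. After an integration by parts, \eqref{general} takes the form
\be\label{kE}
8\pi G\,\sd\cH_{f,\chi}=\int_S\big[\re(w\,\delta\cQ)+g\,\cE\big],
\ee
where $\cE$ is a two-form on $S$ that is linear in the variation. We need it in two cases.

In the first case, $b=0$ or the horizon is algebraically special. Only the last term of \eqref{general} contributes to $\cE$. Since $m\wedge\delta B=-\mu\zeta W$ for any $h$,
\be\label{Especial}
\cE=\im\big[(2a-b\Psi_2)\,\zeta W\big],\qquad \zeta W=\delta\ln|\mu|\,W+m\wedge\delta\mb .
\ee

In the second case, $j$ is arbitrary and $h=0$. On $S$ we have $\td m=(A-\bar A)\wedge m$ and $B=-\mu\mb$, and these give
\be
\begin{gathered}
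\delta(\Psi_3W)=(\delta J+\zeta J)\wedge B,\qquad
2\,m\wedge\delta A=m\wedge(\delta j+2\,\td\delta\phi-\td\zeta),\\
(\eth f-\tau f)\,m\wedge B=m\wedge(\td g-gj).
\end{gathered}
\ee
Using \eqref{J}, the braces in \eqref{general} become
\be
b\,(\delta J+\zeta J)\wedge(\td g-gj)+b\,g\,J\wedge(\delta j+2\,\td\delta\phi-\td\zeta)+g\,(2a-b\Psi_2)\,\zeta W .
\ee
We integrate the $\td g$ term by parts and use $J\wedge\delta j-\delta J\wedge j=-\delta j\wedge j$. The result is
\be\label{E}
\cE=\tfrac12\td\delta v-b_2\,\delta j\wedge j+v\wedge\td\delta\phi+\im\big[2b\,\td(\zeta J)+\zeta\cM\big],
\ee
where
\be
v=2\im(bJ)=b_2\,j+b_1\,{*j},\qquad \cM=(2a-b\Psi_2)W-b\,(\td J+J\wedge\bar J),
\ee
and the Hodge star is fixed by $2J=j+i\,{*j}$. If also $\vartheta=0$, then
\be\label{Ereal}
\begin{aligned}
\cE&=\tfrac12\td\delta v-b_2\,\delta j\wedge j+v\wedge\td(\delta\phi-\delta p)+N\,\delta p,\\
N&=\tfrac12\td v+\tfrac12b_1\,j\wedge{*j}+s-3a_1\Omega .
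\end{aligned}
\ee
For $b_1=0$, equation \eqref{J} gives $s=a_1\Omega-\frac12\td v$, so that $N=-2a_1\Omega$.

\section{Change of slicing}
\label{slicing}

\subsection{A necessary condition}

A slicing on an open set of solutions is a field dependent linear map $\tilde\eta\mapsto\eta$ onto the symmetry parameters on $S$. We require it to be smooth along smooth families of solutions, but we allow it to be non-local on $S$. The slicing is \emph{integrable} if $\sd\cH_\eta$ is exact whenever $\tilde\eta$ is held fixed. We work on one cut at a time. A negative result then also excludes slicings that are meant to work on all cuts at once.

Consider expanding shear-free horizons, for which $(w,g,Y)$ label the parameters. For two commuting variations define
\be
\cO(\delta_1,\delta_2)=\delta_1[\cE(\delta_2)]-\delta_2[\cE(\delta_1)] .
\ee
Suppose that an integrable slicing exists. At a given solution, choose $\tilde\eta$ so that $\eta$ has $w=0$, $Y=0$ and a prescribed $g$. The field space exterior derivative of the exact one-form $\sd\cH_\eta$ vanishes, which means
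\be\label{frob}
\frac1{8\pi G}\int_Sg\,\cO(\delta_1,\delta_2)+\sd\cH_{\delta_1\eta}(\delta_2)-\sd\cH_{\delta_2\eta}(\delta_1)=0 .
\ee
If $\delta_1$ and $\delta_2$ leave all charges unchanged, the last two terms drop out. Since $g$ is arbitrary, we obtain the easy direction of the Frobenius criterion \cite{BC,RZ,Golshani}:
\be\label{criterion}
\sd\cH_\eta(\delta_1)=\sd\cH_\eta(\delta_2)=0\ \text{ for all }\eta
\quad\Longrightarrow\quad \cO(\delta_1,\delta_2)=0\ \text{ on }S .
\ee

We call a variation \emph{silent} if it annihilates all the charges \eqref{kE}. This means $\cE=0$, together with $\delta s=0$ under I, or $\delta\cQ=0$ under II and III. The superrotation charges can be treated once and for all. The following statement is proved in Appendix \ref{details}.

\medskip\noindent\textbf{Lemma.} \emph{Let $b\neq0$. Suppose that, at some solution, every disc in some open region of $S$ supports two silent variations with $\cO(\delta_1,\delta_2)\not\equiv0$. Then \eqref{criterion} fails at that solution.}

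\subsection{Non-expanding horizon}

Here $B=0$ and $\Psi_3=\Psi_4=0$, so only the first term of \eqref{general} survives. Holding $w$, $f$ and $Y$ fixed gives the integrable charges
\be
\frac1{8\pi G}\re\int_Sw\,(a+b\Psi_2)\,\Omega+\cH_Y ,
\ee
under all three boundary conditions. The density $\cQ$ is unchanged by transformations with $Y=0$ and is Lie dragged by $Y$, so there is no central term. The topological terms contribute moments of $\Psi_2$, which are the horizon multipoles of \cite{multipoles} for suitable $w$. For constant real $w$, equation \eqref{gauss} shows that $\int_Ss$ is $a_1$ times the area minus $\pi b_1$ times the Euler number of $S$. This is the entropy of \cite{JM}, up to normalization. We have established the first row of Table \ref{main}.

\subsection{Algebraically special horizon}
\label{special}

We now use \eqref{Especial}. The positive results of this subsection apply equally to all expanding shear-free horizons when $b=0$.

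Consider first I with arbitrary couplings, or III with real couplings. The phase variation $\vartheta$ drops out and
\be
8\pi G\,\sd\cH_{f,\chi}=\int_S\big(\re w\,\delta s-T\,\delta p\big),\qquad
T=g\,\re(2a-b\Psi_2)\,\Omega=f\,\p_us .
\ee
The last equality uses the Bianchi identity $\p_u\Psi_2=-3\mu\Psi_2$. Where $\re(2a-b\Psi_2)$ has no zeros, we may hold $w$, $T$ and $Y$ fixed. The charges are then $\cH_Y$ and, for real $w$,
\be
\cS[w]=\frac1{8\pi G}\int_Sw\,s,\qquad \cP[T]=-\frac1{8\pi G}\int_ST\,p .
\ee
The fields transform as $\delta s=T+\cL_Ys$ and $\delta p=w+Y(p)+\frac12\mathrm{div}_0Y$, where the divergence is taken with $\Omega_0$. With $\{\cH_1,\cH_2\}=\delta_2\cH_1$, the superrotation charges represent the Lie bracket by \eqref{bracket}. The other non-zero brackets are
\be\label{heisenberg}
\begin{gathered}
\{\cS[w],\cP[T]\}=\frac1{8\pi G}\int_Sw\,T,\qquad \{\cS[w],\cH_Y\}=-\cS[Y(w)],\\
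\{\cP[T],\cH_Y\}=-\cP[\cL_YT]-\frac1{16\pi G}\int_ST\,\mathrm{div}_0Y .
\end{gathered}
\ee
The central terms are field independent. The first is non-trivial, because it pairs two commuting transformations. This extends the Heisenberg slicing of \cite{Adami} to non-zero topological couplings, with $s$ in place of the area form.

Under II we can write $\zeta=\delta Z$ locally on the solution space, where $B=\pm e^Z\mb_0$. The charge is
\be
8\pi G\,\sd\cH_{f,\chi}=\re\int_S\big[w\,\delta\cQ-g\,(2a-b\Psi_2)\,\Omega\,\delta Z\big].
\ee
If $b/a$ is real, we hold $w$ and $g(2-b\Psi_2/a)\Omega$ fixed. The charge densities are then $\cQ$ and $\re(aZ)$. If $b/a$ is not real, we use the identity $\Omega\,\delta\Psi_2=\im[(\bar a+\bar b\Psi_2)\delta\cQ]/\im(\bar ab)$, which holds because $\Psi_2$ is real. We hold fixed
\be
w+i\,g\,\re(bZ)\,\frac{\bar a+\bar b\Psi_2}{\im(\bar ab)}\qquad\text{and}\qquad g\,\Omega ,
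\ee
and the charge densities are $\cQ$ and $\re[(2a-b\Psi_2)Z]$.

It remains to treat III when $a$ or $b$ is not real. Take two variations $\delta_km=h_k\mb$ supported in a disc, with $\mu$, $\varpi$ and $\re\Psi_2$ fixed. They have $\delta_k\cQ=0$ and $\zeta=0$, so they are silent. The second expression in \eqref{Especial} gives
\be\label{hh}
\cO(\delta_1,\delta_2)=-2\,\im(2a-b\Psi_2)\,\im(h_1\bar h_2)\,\Omega .
\ee
On an algebraically special horizon, $\Psi_2$ is an arbitrary real function. Hence $\im(2a-b\Psi_2)=2a_2-b_2\Psi_2$ is not identically zero for a dense set of solutions. For $b\neq0$ the Lemma now excludes an integrable slicing on every open set. This completes the second row of Table \ref{main}.

The same variations settle the case $b=0$, $a_2\neq0$ on the space of all expanding shear-free horizons under III. There a variation of $\varpi$ is silent and does not affect $\cO$. By \eqref{H}, it changes $\cH_Y$ by $-\frac{a_1}{8\pi G}\int_S\delta\varpi(Y)\,\Omega$. It can therefore cancel any change of the superrotation charges, and \eqref{hh} contradicts \eqref{criterion}.

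\subsection{General expanding shear-free horizon}
\label{nogo}

We now prove the last row of Table \ref{main}. Let $b\neq0$. Every open set of solutions contains one for which $j\neq0$ at some point $x_0\in S$. Then $v\neq0$ near $x_0$, and an equation of the form
\be\label{ode}
v\wedge\td\,\delta p-N\,\delta p=\text{given two-form}
\ee
is a linear ordinary differential equation along the curves tangent to $\ker v$. It has local solutions with arbitrary values on a transversal curve through $x_0$.

We construct two variations of the data \eqref{data} near $x_0$. The first has
\be
\delta_1m=0,\qquad \delta_1\re\Psi_2=0,\qquad \delta_1j=\td\psi,
\ee
for some function $\psi$. We choose $\delta_1p$ so that $\cE(\delta_1)=0$, which by \eqref{Ereal} is an equation of the form \eqref{ode}. The second changes only $p$, by a solution of the homogeneous equation with
\be
\delta_2p=0,\qquad \td\,\delta_2p=v\qquad\text{at }x_0 .
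\ee
Such a solution exists. If the transversal data have a simple zero at $x_0$, the equation forces $\td\,\delta_2p$ to be a non-zero multiple of $v$ there, and we rescale. By \eqref{J}, both variations leave $\cQ$ unchanged, so both are silent near $x_0$.

The coefficients in \eqref{Ereal} do not depend on $p$. Therefore
\be\label{O}
\cO(\delta_1,\delta_2)=-\delta_1v\wedge\td\,\delta_2p+\delta_1N\,\delta_2p ,
\ee
and at $x_0$ this equals
\be
v\wedge(b_2\,\td\psi+b_1\,{*\td\psi}).
\ee
Since $b\neq0$, the second factor can be any covector at $x_0$. We choose $\psi$ so that the result is non-zero.

Appendix \ref{details} shows that, for a dense set of solutions, the two variations can be cut off inside an arbitrarily small disc around $x_0$. They remain silent and are unchanged near $x_0$. The conditions needed for this are open conditions on $x_0$, so the Lemma applies. Hence \emph{for $b\neq0$, no open set of expanding shear-free horizons admits an integrable slicing, under any of the boundary conditions I, II and III.} An integrable slicing restricts to an integrable slicing on any subspace. Allowing shear therefore cannot restore integrability near these solutions.

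One may hope that a restriction weaker than $\Psi_3=0$ is enough. For the Gauss-Bonnet term this is not so. \emph{Let $b_1\neq0$, and consider a space of expanding solutions under I that is closed under the near horizon symmetries and under changes of $\re\Psi_2$. If it admits an integrable slicing, then $\Psi_3=0$ throughout it.}

To prove this, suppose that $j(x_0)\neq0$ for some solution in the space. By \eqref{laws}, the space contains all variations with $\delta j=-2j\,\delta\phi$ and arbitrary $\delta\phi$, $\delta p$ and $\delta\re\Psi_2$. We use the last of these to keep $\delta s=0$. Equation \eqref{Ereal} becomes
\be
\cE=v\wedge\td(2\delta\phi-\delta p)-\delta\phi\,\td v+N\,\delta p .
\ee
Choose $\delta_1\phi$ with $\delta_1\phi=0$ and $v\wedge\td\delta_1\phi\neq0$ at $x_0$, and solve \eqref{ode} for $\delta_1p$. Let $\delta_2$ change only $p$, by a homogeneous solution with $\delta_2p(x_0)=1$. At $x_0$ we have $\delta_1v=0$ and $\delta_1N=v\wedge\td\delta_1\phi$, so \eqref{O} is non-zero.

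Now cut off $\delta_1\phi$, $\delta_1p$ and $\delta_2p$. The resulting error in $\cE$ is supported in an annulus. It can be removed by a variation with $\delta\phi=t$ and $\delta p=2t$, for which $\cE=(2N-\td v)\,t$. A small change of $\re\Psi_2$ ensures that $2N-\td v\neq0$ near $x_0$. The Lemma, whose proof under I uses no further variations, gives a contradiction.

\subsection{Small couplings}

The variations above need not be analytic in $b$, so a slicing might still exist as a formal power series. We examine this under I. A slicing through order $n$ is one whose charges are exact up to $O(b^{n+1})$. The argument leading to \eqref{criterion} holds to the same accuracy.

The conditions $\delta s=0$ and $\cE=0$ have leading terms $2a_1\Omega\,\delta\phi$ and $-2a_1\Omega\,\delta p$. They determine $\delta\phi$ and $\delta p$ recursively and locally, as $O(b)$ quantities, from arbitrary compactly supported $\delta j$ and $\delta\re\Psi_2$. From \eqref{Ereal},
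\be
\cO(\delta_1,\delta_2)=2b_2\,\delta_1j\wedge\delta_2j+\big[\delta_1v\wedge\td(\delta_2\phi-\delta_2p)+\delta_1N\,\delta_2p-(1\leftrightarrow2)\big].
\ee
The bracket is $O(b^2)$ on silent variations. The Pontryagin term thus obstructs integrability at first order.

For real $b$, take $*\delta_1j=\td\psi$ with all other data fixed. This variation is exactly silent. Take also $\delta_2j=0$ and $\delta_2\re\Psi_2=t$, so that $\delta_2\phi=-bt/(2a_1)+O(b^2)$ and $\delta_2p=O(b^2)$. Then
\be
\cO(\delta_1,\delta_2)=-\frac{b^2}{2a_1}\,\td\psi\wedge\td t+O(b^3),
\ee
so the Gauss-Bonnet term obstructs integrability at second order.

At first order it does not. For real $b$, set $\tilde p=p-\td v/(4a_1\Omega)$. Then
\be
\cE=-2a_1\Omega\,\delta\tilde p+\big[\delta\phi\,\td v+v\wedge\td(\delta\phi-\delta p)+(N+2a_1\Omega)\,\delta p\big].
\ee
The bracket is $O(b)$, so inside it we may replace $\delta\phi$ by $\delta s/(2a_1\Omega)$ and $\delta p$ by $\delta\tilde p$. After integration by parts, \eqref{kE} becomes $\int_S(\tilde w\,\delta s-\tilde T\,\delta\tilde p)+O(b^2)$, with $(\tilde w,\tilde T)=(w,2a_1g\Omega)+O(b)$. Holding $\tilde w$ and $\tilde T$ fixed gives a slicing through first order.

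\section{Conclusion and outlook}
\label{conclusion}

The field dependent cocycles of the topological near horizon charges come from the split into charge and flux, and they vanish for the Noether split. A true central extension appears on algebraically special horizons, in the form \eqref{heisenberg}. On the full solution space of \cite{LM}, no slicing makes the charges integrable. As far as integrability is concerned, the topological terms make $\Psi_3$ behave as news, although they add no propagating degree of freedom.

These statements concern the symplectic structure obtained by varying \eqref{L}, which is the one used in \cite{GGP1,GGP2,LM,MZ}. The topological contribution to it is a corner term. One may subtract that term, and this removes the obstruction together with the topological charges. The role of the boundary completion of the Gauss-Bonnet term is discussed in \cite{LK,Tsilioukas}. Our result shows that the integrability conjecture can hold only with a suitable choice of corner term. In the setting of III, it selects the Palatini choice from the family \eqref{L}.

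We have not treated meromorphic superrotations, cuts on which the expansion changes sign, or the locus in Section \ref{special} where $\p_us$ vanishes. It would also be interesting to know whether transformations that move the null surface supply the charges that are missing in Section \ref{nogo}.

\appendix

\section{Useful relations and the surface charge}
\label{relation}

The covariant derivatives of the tetrad are
\be\label{nabla}
\begin{aligned}
\nabla l&=(A+\bar A)\,l-\bar C\,m-C\,\mb,\\
\nabla n&=-(A+\bar A)\,n+B\,m+\bar B\,\mb,\\
\nabla m&=(A-\bar A)\,m-C\,n+\bar B\,l .
\end{aligned}
\ee
Antisymmetrizing gives $\td l$, $\td n$ and $\td m$, and hence \eqref{evolution} for $m$ and the identity $D\Sigma=0$. The Lorentz transformation with parameter $\omega$ is the right-hand side of \eqref{nabla} with $(A,B,C)$ replaced by $(\omega_0,\omega_+,\omega_-)$.

The tetrad field equation states that $\la\delta\Sigma\wedge F\ra=0$ for every variation of the tetrad. Equivalently, $\la i_\xi\Sigma\wedge F\ra=0$ for every $\xi$. Since $D\Pi=0$, we have
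\be\label{deltaPi}
\delta_\eta\Pi=Di_\xi\Pi+[\Pi,\Lambda],\qquad D\delta\Pi=-[\delta\cA,\Pi].
\ee
Together with \eqref{deltaA}, this gives
\begin{multline}
\la\delta\Pi\wedge\delta_\eta\cA\ra-\la\delta_\eta\Pi\wedge\delta\cA\ra
=\td\big[\la\Lambda,\delta\Pi\ra-\la i_\xi\Pi\wedge\delta\cA\ra\big]\\
+\la\delta\Pi\wedge i_\xi F\ra-\la i_\xi\Pi\wedge\delta F\ra .
\end{multline}
The part of the second line that is linear in $b$ vanishes identically. By the linearized field equation, the part linear in $a$ equals $a\,i_\xi\la\delta\Sigma\wedge F\ra$, which is zero. This proves \eqref{k}.

\section{Details for deriving the charge algebra}
\label{algebra}

We omit the overall operation $\frac1{4\pi G}\im$ and write $i_k=i_{\xi_k}$. The vector fields are field independent on $\cN$. The adjusted bracket, defined by $[\delta_1,\delta_2]=-\delta_{12}$, is
\be
\xi_{12}=[\xi_1,\xi_2],\qquad
\omega_{12}=\xi_1(\omega_2)-\xi_2(\omega_1)-[\omega_1,\omega_2]-\delta_1\omega_2+\delta_2\omega_1 .
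\ee
In terms of $\Lambda$, it reads
\be
\Lambda_{12}=\delta_2\omega_1-\delta_1\omega_2+i_1i_2F+i_1D\Lambda_2-i_2D\Lambda_1-[\Lambda_1,\Lambda_2].
\ee
From \eqref{deltaA} and \eqref{deltaPi},
\begin{align}
\delta_2\cH_1&=\int_S\Big[\la\delta_2\omega_1+i_1i_2F+i_1D\Lambda_2-[\Lambda_1,\Lambda_2],\Pi\ra-\la D\Lambda_1\wedge i_2\Pi\ra\Big],\\
\cF_2(\delta_1)&=-\int_S\Big[\la\delta_1\omega_2+i_2i_1F+i_2D\Lambda_1,\Pi\ra+\la i_2\Pi\wedge(i_1F+D\Lambda_1)\ra\Big].
\end{align}
Adding these two equations gives
\be
\delta_2\cH_1+\cF_2(\delta_1)-\cH_{12}=-\int_Si_2\la\Pi\wedge i_1F\ra .
\ee
Both vector fields are tangent to $\cN$, on which every four-form vanishes. On $\cN$ we therefore have $\la F\wedge i_1F\ra=\frac12i_1\la F\wedge F\ra=0$ and $\la\Sigma\wedge i_1F\ra=-\la i_1\Sigma\wedge F\ra=0$. This proves \eqref{bracket}.

\section{Details for deriving the obstruction}
\label{details}

\paragraph{Cutting off the variations.} Multiply $\psi$, $\delta_1p$ and $\delta_2p$ of Section \ref{nogo} by a bump function that equals one near $x_0$. The conditions $\delta_k\cQ=0$ still hold, but $\cE(\delta_k)$ is now a two-form supported in an annulus. We remove it by adding a variation built locally from a function $t$, for which $\cE$ is $t$ times a nowhere vanishing two-form. Solving an underdetermined linear equation in this way is an idea of Gromov \cite{Gromov}. There are three cases, and in each the data not mentioned are held fixed.

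\begin{itemize}
\item $b_1=0$, any boundary condition. Take $\delta p=t$ and $\delta j=\td t$. Then $\delta\cQ=0$, and \eqref{Ereal} gives $\cE=-2a_1\Omega\,t$.

\item $b_1\neq0$, boundary condition I. Take $\delta p=\delta\phi=t$, and choose $\delta\re\Psi_2$ so that $\delta s=0$. Then $\cE=Nt$, and we need $N(x_0)\neq0$.

\item $b_1\neq0$, boundary condition II or III. Vary only $p$ and the phase of $m$, so that $\delta\cQ=0$ and $\zeta$ is an arbitrary complex function. Since $J\neq0$, there is a unique real one-form $X$ with $\cM=2b\,X\wedge J$. Moreover, $y=2\im(b\zeta J)$ is an arbitrary real one-form. Equation \eqref{E} reduces to $\cE=\td y+X\wedge y$. The choice $y=\td t+tX$ gives $\cE=t\,\td X$, and we need $\td X(x_0)\neq0$.
\end{itemize}

The last two requirements can be met by an arbitrarily small change of the solution. Shifting $\re\Psi_2$ by a function $q$ changes $N$ by $b_1q\,\Omega$. It changes $X$ by $qX'$, where the real one-form $X'$ is defined by $2X'\wedge J=-W$ and is non-zero. The value of $q$ at $x_0$ thus controls $N(x_0)$, and its gradient controls $\td X(x_0)$. In all cases $t$ is supported in the annulus, so $\cO$ is unchanged near $x_0$.

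\paragraph{Proof of the Lemma.} The conformal Killing vectors of a closed surface form a real vector space of dimension at most six. Choose thirteen disjoint discs in the given region, with silent variations $\delta_1^{(i)}$ and $\delta_2^{(i)}$ supported in the $i$-th disc. Consider the coefficients $c\in\mathbb R^{13}$ for which $\delta_1=\sum_ic_i\delta_1^{(i)}$ leaves $\cH_Y$ unchanged for every conformal Killing vector $Y$. They form a subspace of codimension at most six, so at most six of the coordinates $c_i$ vanish identically on it. The same holds for $\delta_2=\sum_ic'_i\delta_2^{(i)}$. We can therefore arrange $c_ic'_i\neq0$ for some $i$. Since $\cO$ is local, $\cO(\delta_1,\delta_2)$ does not vanish in that disc. This proves the Lemma under I and II. For power series in $b$, each order adds at most six conditions, and the same argument works with more discs.

Under III we must also cancel the variation of $\cH_Y$ for all other vector fields $Y$. This variation is the integral of $Y$ against a smooth covector density, and by construction it vanishes for conformal Killing vectors. Consider a variation of $\sigma$ alone. It is silent and does not affect $\cO$, because \eqref{general} does not contain $\sigma$ on a shear-free horizon. Let $h_Y$ be the coefficient of $\mb$ in $\cL_Ym$. Equation \eqref{CS}, with $\delta C=-\delta\sigma\,\mb$, gives
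\be
\delta\cH_Y=\frac1{8\pi G}\im\Big[b\int_S\mu\,\delta\sigma\,\bar h_Y\,W\Big].
\ee
The map $Y\mapsto h_Y$ is the Cauchy-Riemann operator on vector fields. It is elliptic, and its kernel consists of the conformal Killing vectors. Since $b\mu$ has no zeros, the Fredholm alternative shows that a smooth $\delta\sigma$ can cancel any smooth covector density that annihilates this kernel. Adding such a $\delta\sigma$ to each of $\delta_1$ and $\delta_2$ completes the proof.

\end{document}
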